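\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\tauLH}{\partial LH_0^\tau}

\title[A short proof of a Sobolev-Poincar\'e inequality]
{A short proof of the Sobolev-Poincar\'e inequality for exponents that are
log-H\"older continuous only at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the improved Sobolev-Poincar\'e inequality of
Cruz-Uribe, L\'opez-Garc\'ia and Ojea on bounded John domains, for variable
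exponents that are log-H\"older continuous at the boundary and may have small
jumps in the interior. The deepest result used is the Hardy-Littlewood maximal
theorem for a constant exponent. The proof allows the exponent to reach the
value $1$, and it gives the companion Sobolev inequality directly. It also
shows that the dilation factor in the boundary condition can be any number
larger than the John parameter of the domain. An example shows that factors
smaller than this parameter do not suffice in general.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of a weighted Sobolev-Poincar\'e inequality
in variable Lebesgue spaces due to Cruz-Uribe, L\'opez-Garc\'ia and
Ojea~\cite{CLO}. We start from the constant exponent theory, which is the
source of our method. Let $\Omega\subset\R^n$ be a bounded John domain (see
Definition~\ref{def:john}), let $d(x)=\dist(x,\partial\Omega)$, and write $f_E$
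for the mean of $f$ over a set $E$. If $0\le\alpha\le1$, $1<p<\infty$ and
$\frac1q=\frac1p-\frac\alpha n>0$, then
\begin{equation}\label{eq:classical}
\|f-f_\Omega\|_{L^q(\Omega)}\le C\|d^{1-\alpha}\nabla f\|_{L^p(\Omega)}.
\end{equation}
The unweighted case $\alpha=1$ is due to Martio~\cite{Martio}, and the general
case to Hurri-Syrj\"anen~\cite{Hurri}. Drelichman and Dur\'an~\cite{DD} later
proved~\eqref{eq:classical} without chains of cubes. They bound $f$ by a
truncated Riesz potential of its gradient, and then estimate the adjoint of
this potential.

\medskip

Now replace $p$ by a measurable function $\pp:\Omega\to[1,\infty)$. We write
$p_-(E)$ and $p_+(E)$ for its essential infimum and supremum on $E\cap\Omega$,
and we omit $E$ when $E=\Omega$. Harjulehto and H\"ast\"o~\cite{HH} obtained
Poincar\'e inequalities in $L^\pp(\Omega)$ by limiting the oscillation of
$\pp$. Inequalities with the critical Sobolev exponent are known for
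log-H\"older continuous exponents; see the books~\cite{CF,DHHR}. More recently,
Adamadze, Balci and Diening~\cite{ABD} have proved Sobolev-Poincar\'e estimates
under a Muckenhoupt-type condition. Di Fratta, Fiorenza and Happ~\cite{DFH}
have proved modular inequalities, with a different right-hand side, for
exponents that are only bounded and measurable.

The theorem of~\cite{CLO} extends~\eqref{eq:classical} to exponents that
satisfy the next two conditions. Put $B_{x,\tau}=B(x,\tau d(x))$.

\begin{definition}\label{def:LH}
Let $\tau\ge1$. The class $\tauLH(\Omega)$ consists of the exponents $\pp$ for
which some constant $C_0$ satisfies
\[
p_+(B_{x,\tau})-p_-(B_{x,\tau})\le\frac{C_0}{-\log(\tau d(x))}
\qquad\text{whenever } x\in\Omega,\ \tau d(x)\le\tfrac12 .
\]
\end{definition}

\begin{definition}\label{def:eps}
Let $\varepsilon>0$. A function $u$ on $\Omega$ is uniformly
$\varepsilon$-continuous if there is $\delta>0$ such that
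$|u(x)-u(y)|<\varepsilon$ for all $x,y\in\Omega$ with $|x-y|<\delta$.
\end{definition}

Our standing assumptions on the exponents are
\begin{equation}\label{eq:standing}
1\le p_-\le p_+<\infty,\qquad
0\le\alpha<\min\Big\{1,\frac n{p_+}\Big\},\qquad
\frac1\qq=\frac1\pp-\frac\alpha n .
\end{equation}
They imply that $q_+<\infty$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded John domain with parameter $\lambda$, and
let $\tau>\lambda$. Assume that~\eqref{eq:standing} holds, that
$\pp\in\tauLH(\Omega)$, and that $\frac1\pp$ is uniformly
$\frac\sigma n$-continuous with $0<\sigma<1-\alpha$. Then
\begin{equation}\label{eq:main}
\|f-f_\Omega\|_{L^\qq(\Omega)}\le C\|d^{1-\alpha}\nabla f\|_{L^\pp(\Omega)}
\end{equation}
for all $f\in W^{1,\pp}(\Omega)$, with $C$ independent of $f$.
\end{theorem}

This contains \cite[Theorem~1.4]{CLO}, where $p_->1$ and $\tau$ is a constant
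$\tau_K$ that depends on the John constants of $\Omega$ but is not computed.
Here one can take $\tau_K=2\lambda$, for instance. (The particular constant
selected in~\cite{CLO} also works; see Proposition~\ref{prop:tree}.)

The same argument gives the Sobolev inequality of \cite[Theorem~1.5]{CLO},
again with $p_-=1$ allowed. In~\cite{CLO} it is deduced from~\eqref{eq:main} by
extending the exponent to a ball, and the authors ask for a direct proof.

\begin{theorem}\label{thm:sobolev}
Let $\Omega\subset\R^n$ be any bounded domain. Assume that~\eqref{eq:standing}
holds and that $\frac1\pp$ is uniformly $\frac\sigma n$-continuous with
$0<\sigma<1-\alpha$. Then
\[
\|f\|_{L^\qq(\Omega)}\le C\|\nabla f\|_{L^\pp(\Omega)}
\]
for all $f\in W_0^{1,\pp}(\Omega)$, with $C$ independent of $f$.
\end{theorem}

The only earlier proof of~\eqref{eq:main} that we know under these conditions
is the one in \cite[Sections~2--6]{CLO}. It arranges the Whitney cubes in a
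tree, bounds three Hardy-type operators on variable Lebesgue spaces, proves
summation inequalities for local norms, and decomposes functions of mean zero
along the tree. It also needs uniform Sobolev-Poincar\'e inequalities on cubes,
which are treated in cases according to the size of the cube and of the
exponent. Our proof has none of these steps.

We follow instead the scheme of Drelichman and Dur\'an. The obstacle is that
the maximal operator can be unbounded on the variable spaces in question, so
the usual estimates for it and for Riesz potentials are not available. We get
around this by observing that the two hypotheses on $\pp$ combine into one
inequality. If $\omega$ measures the oscillation of $1/\pp$ on $B(y,r)$, then
\[
r^{-n\omega}\le C\big(d(y)/r\big)^\sigma,\qquad 0<r<\tau d(y).
\]
For a log-H\"older continuous exponent the left-hand side is bounded, and this
is the basis of Diening's pointwise estimate for averages~\cite{Diening}. We
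run his argument with the loss $(d(y)/r)^\sigma$. The loss would be fatal for a
supremum over $r$. Our operator involves only an integral over $r$, and
\[
\int_0^{\tau d(y)}r^{-\alpha}\big(d(y)/r\big)^\sigma\,dr=C\,d(y)^{1-\alpha}
\qquad\text{if }\sigma<1-\alpha .
\]
This integral accounts for both the weight in~\eqref{eq:main} and the
restriction on $\sigma$.

These two observations are our contribution to the proof. The other ingredients
are known in substance, although we prove them here. The estimate along John
curves goes back to Reshetnyak~\cite{Reshetnyak} and Martio~\cite{Martio}, and
we adapt the form found in~\cite{ADM,DD}. Bounding an average partly by the
maximal function and partly by a norm is an idea of Hedberg~\cite{Hedberg},
used with variable exponents in~\cite{CCF}, among other places. We do not
consider the separate result of~\cite{CLO} on the endpoint $\sigma=1-\alpha$
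when $p_+<n$.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the
oscillation inequality, and Section~\ref{sec:operator} uses it to bound a
potential-type operator. In Section~\ref{sec:john} we show that this operator
controls Sobolev functions on John domains. Theorems~\ref{thm:main}
and~\ref{thm:sobolev} follow in Section~\ref{sec:proofs}.
Section~\ref{sec:tau}, which is not needed for either theorem, discusses the
choice of $\tau$.

Constants $C$ may depend on $n$, $\Omega$, $\pp$, $\alpha$, $\sigma$ and
$\tau$, but not on the functions, points or radii in an estimate. The notation
$X\approx Y$ means $C^{-1}Y\le X\le CY$.

\section{Variable Lebesgue spaces and the oscillation of the exponent}
\label{sec:prelim}

From now on $\Omega$ is a bounded domain and~\eqref{eq:standing} holds. The
norm of $L^\pp(\Omega)$ is
\[
\|f\|_\pp=\inf\Big\{\mu>0:\int_\Omega\big(|f(x)|/\mu\big)^{p(x)}\,dx\le1\Big\}.
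\]
The space $W^{1,\pp}(\Omega)$ consists of the $f\in W^{1,1}_{loc}(\Omega)$ with
$\|f\|_\pp+\|\nabla f\|_\pp<\infty$, and $W_0^{1,\pp}(\Omega)$ is the closure
in it of the compactly supported Lipschitz functions.

We use three facts, valid for any bounded exponent. By dominated convergence,
the integral above equals $1$ at $\mu=\|f\|_\pp$ if $0<\|f\|_\pp<\infty$. By
monotone convergence, $0\le f_N\uparrow f$ implies
$\|f_N\|_\pp\uparrow\|f\|_\pp$. Finally, since $t\le1+t^{p(x)}$ for $t\ge0$,
\begin{equation}\label{eq:L1}
\|f\|_{L^1(\Omega)}\le(1+|\Omega|)\|f\|_\pp .
\end{equation}

For $y\in\Omega$ and $r>0$, let
\[
D(y,r)=B(y,r)\cap\Omega,\qquad
\omega(y,r)=\frac1{p(y)}-\frac1{p_+(D(y,r))}.
\]
We only use $\omega(y,r)$ when $y$ is a Lebesgue point of $\pp$, as almost
every point is. In that case $p_-(U)\le p(y)\le p_+(U)$ for every open set $U$
containing $y$, and so $0\le\omega(y,r)\le1$.

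\begin{lemma}\label{lem:osc}
Let $\frac1\pp$ be uniformly $\frac\sigma n$-continuous. Suppose either that
$R(y)=\tau d(y)$ and $\pp\in\tauLH(\Omega)$, or that $R$ is a positive
constant. Then for almost every $y\in\Omega$,
\begin{equation}\label{eq:osc}
r^{-n\omega(y,r)}\le C\Big(\frac{R(y)}r\Big)^\sigma,\qquad 0<r<R(y).
\end{equation}
\end{lemma}

\begin{proof}
Write $R=R(y)$ and $\omega=\omega(y,r)$, and factor
\[
r^{-n\omega}=R^{-n\omega}\,(R/r)^{n\omega}.
\]
The first factor is at most $\max\{1,R^{-n}\}$, so it needs attention only when
$R=\tau d(y)\le\frac12$. In that case
\[
\omega\le p_+(B_{y,\tau})-p_-(B_{y,\tau})\le\frac{C_0}{-\log R},
\]
and hence $R^{-n\omega}\le e^{nC_0}$.

For the second factor, take $\delta$ from Definition~\ref{def:eps} and recall
that $R/r>1$. If $r\le\delta$, then $n\omega\le\sigma$, so the factor is at
most $(R/r)^\sigma$. If $r>\delta$, it is at most the constant
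$(\sup_\Omega R/\delta)^n$.
\end{proof}

\section{A potential-type operator on variable Lebesgue spaces}
\label{sec:operator}

Given a continuous function $R:\Omega\to(0,\infty)$ and a measurable function
$g\ge0$, define
\[
T_Rg(x)=\int_\Omega g(y)\int_0^{R(y)}
\frac{\chi_{D(y,r)}(x)}{|B(y,r)|}\,dr\,dy,\qquad x\in\Omega .
\]
One may think of $T_R$ as the Riesz potential of order one, truncated to
$|x-y|<R(y)$. By Tonelli's theorem, for $u\ge0$,
\begin{equation}\label{eq:adjoint}
\int_\Omega u\,T_Rg\,dx=\int_\Omega g(y)\int_0^{R(y)}
\bigg(\frac1{|B(y,r)|}\int_{D(y,r)}u\,dx\bigg)\,dr\,dy .
\end{equation}

Let $Mu(y)=\sup_{r>0}|u|_{B(y,r)}$. The Hardy-Littlewood maximal theorem
\cite[Chapter~I, Theorem~1]{Stein} states that $M$ is bounded on $L^s(\R^n)$
for each constant $1<s<\infty$.

\begin{proposition}\label{prop:T}
If~\eqref{eq:osc} holds for almost every $y$, with $\sigma<1-\alpha$, then for
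all $g\ge0$,
\[
\|T_Rg\|_\qq\le C\|R^{1-\alpha}g\|_\pp .
\]
\end{proposition}

\begin{proof}
Let $G=R^{1-\alpha}g$. By homogeneity we may assume that
$\int_\Omega G^{p(y)}\,dy\le1$. Put $w=\min\{T_Rg,N\}$ and
$\mu=\|w\|_\qq<\infty$. It is enough to bound $\mu$ independently of $N$, and
we may assume that $\mu>0$.

Since $q_+<\infty$, we can fix $1<s<\infty$ with $1-\frac1{q_+}\le\frac1s$.
Define
\[
h(x)=\max\big\{1,(w(x)/\mu)^{q(x)}\big\},\quad x\in\Omega,
\qquad\qquad H=\big(M(h^{1/s})\big)^s,
\]
where $h=0$ outside $\Omega$. Then $\int h\le1+|\Omega|$, and so $\int H\le C$
by the maximal theorem.

Fix a Lebesgue point $y$ of $\pp$ at which~\eqref{eq:osc} holds, and let
$0<r<R(y)$. Write $B=B(y,r)$, $D=D(y,r)$ and $\omega=\omega(y,r)$. The number
\[
A=\bigg(\frac1{|B|}\int_Bh^{1/s}\,dx\bigg)^s
\]
satisfies $A\le H(y)$ by definition, and $A\le h_B\le Cr^{-n}$ by H\"older's
inequality. The essential supremum of $1-1/\qq$ on $D$ is
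\[
\theta=\Big(1-\frac1{p(y)}\Big)+\Big(\frac\alpha n+\omega\Big).
\]
Both summands are nonnegative, and $\theta s\le1$. We now use in turn that
$h\ge1$ on $D$, H\"older's inequality, the two bounds for $A$ (one for each
summand), and~\eqref{eq:osc}:
\begin{equation}\label{eq:key}
\begin{split}
\frac1{|B|}\int_Dh^{1-\frac1{q(x)}}\,dx
&\le\frac1{|B|}\int_D(h^{1/s})^{\theta s}\,dx
\le A^\theta
\le H(y)^{1-\frac1{p(y)}}\,(Cr^{-n})^{\frac\alpha n+\omega}\\
&\le C\,H(y)^{1-\frac1{p(y)}}\,r^{-\alpha}\Big(\frac{R(y)}r\Big)^\sigma .
\end{split}
\end{equation}

Since $\int_\Omega(w/\mu)^{q(x)}\,dx=1$, it follows from~\eqref{eq:adjoint}
and~\eqref{eq:key} that
\begin{align*}
\mu=\int_\Omega w\,(w/\mu)^{q(x)-1}\,dx
&\le\int_\Omega h^{1-\frac1{q(x)}}\,T_Rg\,dx\\
&\le C\int_\Omega g\,H^{1-\frac1{p(y)}}
\int_0^{R(y)}r^{-\alpha}\Big(\frac{R(y)}r\Big)^\sigma dr\,dy\\
&=\frac C{1-\alpha-\sigma}\int_\Omega G\,H^{1-\frac1{p(y)}}\,dy .
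\end{align*}
The last integrand is a weighted geometric mean of $G^{p(y)}$ and $H$, so it is
at most $G^{p(y)}+H$. Therefore $\mu\le C$.
\end{proof}

\section{A pointwise estimate for John domains}
\label{sec:john}

The geometry of $\Omega$ enters through one lemma, which we prove by sliding a
ball along a John curve; compare \cite[Section~2]{DD}. We use the same
normalization of the John condition as~\cite{CLO}.

\begin{definition}\label{def:john}
Let $\lambda>1$. We call a bounded domain $\Omega$ a John domain with parameter
$\lambda$ and center $x_0\in\Omega$ if each $x\in\Omega$ is joined to $x_0$ by
a curve $\gamma:[0,\ell]\to\Omega$, parameterized by arc length from $x$, such
that $d(\gamma(t))\ge t/\lambda$ for $0\le t\le\ell$.
\end{definition}

\begin{lemma}\label{lem:john}
Let $\Omega$ be a John domain with parameter $\lambda$, and let $\tau>\lambda$.
There is a ball $B_*$, with closure in $\Omega$, such that for every
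$f\in W^{1,1}_{loc}(\Omega)$ and almost every $x\in\Omega$,
\[
|f(x)-f_{B_*}|\le C\,T_{\tau d}(|\nabla f|)(x).
\]
\end{lemma}

\begin{proof}
Since $\tau>\lambda$, there is $0<\varepsilon<1/\lambda$ with
$1+\varepsilon=\tau(1/\lambda-\varepsilon)$. Let $L=\lambda d(x_0)$ and
$B_*=B(x_0,\varepsilon L)$.

Let $x$ be a Lebesgue point of $f$, and let $\gamma$ be its John curve. The
John condition at $t=\ell$ gives $\ell\le L$. Put $\gamma(t)=x_0$ for
$\ell\le t\le L$. Then $\gamma$ is $1$-Lipschitz and $d(\gamma(t))\ge t/\lambda$
on all of $[0,L]$. The balls $B_t=B(\gamma(t),\varepsilon t)$, $0<t\le L$, lie
in $\Omega$, the last of them is $B_*$, and
\begin{equation}\label{eq:support}
|x-y|<(1+\varepsilon)t=\tau(1/\lambda-\varepsilon)t<\tau d(y),\qquad y\in B_t .
\end{equation}

The number $f_{B_t}$ is the mean of $f(\gamma(t)+tz)$ over $|z|<\varepsilon$,
and each path $t\mapsto\gamma(t)+tz$ has speed at most $1+\varepsilon$. Hence,
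if $f$ is smooth and $0<a<L$,
\[
|f_{B_a}-f_{B_L}|\le(1+\varepsilon)\int_a^L\frac1{|B_t|}
\int_{B_t}|\nabla f|\,dy\,dt .
\]
The balls that appear here lie in a compact subset of $\Omega$, so by
mollification this holds for every $f\in W^{1,1}_{loc}(\Omega)$. As $a\to0$ we
have $f_{B_a}\to f(x)$, because $B_a$ fills a fixed proportion of
$B(x,(1+\varepsilon)a)$. Thus
\begin{equation}\label{eq:slide}
|f(x)-f_{B_L}|\le(1+\varepsilon)\int_0^L\frac1{|B_t|}
\int_{B_t}|\nabla f|\,dy\,dt .
\end{equation}
Substitute $r=(1+\varepsilon)t$. By~\eqref{eq:support}, $y\in B_t$ implies
$x\in D(y,r)$ and $r<\tau d(y)$. Since
$|B(y,r)|=(1+1/\varepsilon)^n|B_t|$, the right-hand side of~\eqref{eq:slide} is
at most $(1+1/\varepsilon)^n\,T_{\tau d}(|\nabla f|)(x)$.
\end{proof}

\section{Improved Sobolev-Poincar\'e and Sobolev inequalities}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:osc}, Proposition~\ref{prop:T} applies with $R=\tau d$.
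Together with Lemma~\ref{lem:john} it gives
\[
\|f-f_{B_*}\|_\qq\le C\|T_{\tau d}(|\nabla f|)\|_\qq
\le C\|d^{1-\alpha}\nabla f\|_\pp .
\]
By~\eqref{eq:L1} for the exponent $\qq$,
\[
|f_\Omega-f_{B_*}|\le|\Omega|^{-1}\|f-f_{B_*}\|_{L^1(\Omega)}
\le C\|f-f_{B_*}\|_\qq .
\]
Since $\|1\|_\qq<\infty$, the triangle inequality yields~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
By~\eqref{eq:L1}, $f\in W_0^{1,1}(\Omega)$, so its extension by zero belongs to
$W^{1,1}(\R^n)$. Let $x\in\Omega$ be a Lebesgue point of $f$ and let $e$ be a
unit vector. The derivation of~\eqref{eq:slide} applies in $\R^n$ to
$\gamma(t)=x+te$, with $\varepsilon=\frac12$ and $L=2\diam\Omega$. The ball
$B_L$ misses $\Omega$, so $f_{B_L}=0$. The substitution $r=3t/2$ now gives
$|f(x)|\le3^n\,T_R(|\nabla f|)(x)$ for the constant $R=3\diam\Omega$.
Lemma~\ref{lem:osc} and Proposition~\ref{prop:T} finish the proof.
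\end{proof}

\section{The dilation factor in the boundary condition}
\label{sec:tau}

We close with two complements on the parameter $\tau$.

\subsection*{Sufficiency of the constant $\tau_K$}
Let $\{Q_j\}$ be a Whitney decomposition of $\Omega$. Let $x_j$ be the center
of $Q_j$, and let $U_j$ be the interior of $\frac{17}{16}Q_j$. Suppose that the
cubes are arranged in a rooted tree, with root $Q_0$, in which each cube
touches its parent. Write $j\preceq i$ if $Q_j$ lies on the path from $Q_i$ to
the root, and let $W_j=\bigcup_{i\succeq j}U_i$. In \cite[Remark~5.3]{CLO} the
constant $\tau_K$ is chosen so that, for some such tree,
\begin{equation}\label{eq:shadow}
W_j\subset B_{x_j,\tau_K}\qquad\text{for all }j .
\end{equation}
It is not compared with $\lambda$ there, so we check that our argument covers
it as well.

\begin{proposition}\label{prop:tree}
Theorem~\ref{thm:main} also holds with $\tau=\tau_K$, for any $\tau_K\ge1$ that
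satisfies~\eqref{eq:shadow}.
\end{proposition}

\begin{proof}
We use the standard properties of Whitney cubes \cite[Chapter~VI, \S1]{Stein}:
the $U_j$ lie in $\Omega$ and have bounded overlap, $d\approx\diam U_j$ on
$U_j$, and $|U_i\cap U_j|\approx|U_i|\approx|U_j|$ if $Q_i$ touches $Q_j$. Let
$E(y)$ be the union of the finitely many $W_j$ for which $y\in U_j$.
By~\eqref{eq:shadow} we can choose $R=\kappa d$, with $\kappa$ constant, so that
$E(y)\subset B(y,R(y)/2)$. In the definitions of $\omega$ and $T_R$, take
\[
D(y,r)=B(y,r)\cap E(y).
\]
The proof of Proposition~\ref{prop:T} is unchanged. Apart from measurability,
it used only that $D(y,r)$ is an open subset of $B(y,r)\cap\Omega$ containing
$y$. The proof of~\eqref{eq:osc} also goes through, because for small $R(y)$,
\eqref{eq:shadow} and Definition~\ref{def:LH} give
\[
\omega(y,r)\le\max_{j:\,y\in U_j}\big(p_+(W_j)-p_-(W_j)\big)
\le\frac C{-\log R(y)} .
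\]

It remains to replace Lemma~\ref{lem:john}. For a cube $U$ and almost every
$x\in U$ we have
\[
|f(x)-f_U|\le C\int_U\frac{|\nabla f(y)|}{|x-y|^{n-1}}\,dy;
\]
see \cite[Lemma~7.16]{GT}. Averaging this over $U_i\cap U_j$, once with $U=U_i$
and once with $U=U_j$, we get for touching cubes
\[
|f_{U_i}-f_{U_j}|\le C(\diam U_j)^{1-n}\int_{U_i\cup U_j}|\nabla f|\,dy .
\]
If $x\in U_i$, $j\preceq i$ and $y\in U_j$, then $x\in E(y)$ and
$|x-y|\le C\diam U_j$. Summing along the path to the root, we obtain for almost
every $x\in U_i$
\[
|f(x)-f_{U_0}|\le C\sum_{j\preceq i}\int_{U_j}
\frac{|\nabla f(y)|}{|x-y|^{n-1}}\,dy\le C\,T_R(|\nabla f|)(x).
\]
The last step uses the bounded overlap and keeps only the radii
$|x-y|<r<2|x-y|$ in $T_R$. We conclude as in Section~\ref{sec:proofs}.
\end{proof}

\subsection*{Insufficiency of factors $\tau<\lambda$}
The threshold $\lambda$ in Theorem~\ref{thm:main} cannot be lowered. Our example
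uses an exponent that oscillates on a $\log\log$ scale, of the kind considered
by Lerner~\cite{Lerner}.

\begin{proposition}
Let $n\ge2$, $\lambda>1$ and $0\le\alpha<1$. There are a convex John domain
$\Omega$ with parameter $\lambda$ and an exponent $\pp$ with $p_->1$ for
which~\eqref{eq:main} fails, although $\pp\in\tauLH(\Omega)$ for every
$1\le\tau<\lambda$ and the other hypotheses of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Fix $x_0$ and $r_0$ with $|x_0|=\lambda r_0=\frac16$, and let $\Omega$ be the
interior of the convex hull of $\{0\}\cup B(x_0,r_0)$. The segment $\gamma$ from
$x\in\Omega$ to $x_0$ has length $\ell\le\lambda r_0$, and by convexity
$d(\gamma(t))\ge r_0t/\ell\ge t/\lambda$. So $\Omega$ is a John domain with
parameter $\lambda$. It lies in a cone with vertex $0$ and half-angle
$\arcsin(1/\lambda)$, and hence $d(x)\le|x|/\lambda$.

Let $m(x)=\log(1/|x|)$, which exceeds $1$ on $\Omega$. Put
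$\eta=\frac{1-\alpha}{4n}$ and
\[
\frac1{q(x)}=\eta\big(2+\cos(\pi\log_2m(x))\big),\qquad
\frac1{p(x)}=\frac1{q(x)}+\frac\alpha n .
\]
Then~\eqref{eq:standing} holds and $p_->1$. The total oscillation of $1/\pp$ is
$2\eta$, so $1/\pp$ is uniformly $\frac\sigma n$-continuous with
$\sigma=\frac34(1-\alpha)$.

Let $1\le\tau<\lambda$ and $z\in B_{x,\tau}\cap\Omega$. Then
$|z-x|\le(\tau/\lambda)|x|$, so $|m(z)-m(x)|\le Cd(x)/|x|$ and
$m(z)\approx m(x)$. Therefore
\[
|p(z)-p(x)|\le\frac{C\,d(x)}{|x|\,m(x)}\le\frac C{-\log d(x)},
\]
because $-\log d(x)=m(x)+\log(|x|/d(x))\le2m(x)|x|/d(x)$. This shows that
$\pp\in\tauLH(\Omega)$.

For small $\rho$, the set $S_\rho=\{x\in\Omega:\rho<|x|<2\rho\}$ has measure
comparable to $\rho^n$. On it, $1/\pp$ and $1/\qq$ differ from their values at
$|x|=\rho$ by at most $C/\log(1/\rho)$. Take $\rho=\exp(-4^k)$, with $k$ a large
integer. Then $1/q(x)=3\eta$ for $|x|=\rho$, and $1/q(x)=\eta$ for
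$|x|=\rho^2$. Since $\|\chi_S\|_\pp$ lies between $|S|^{1/p_-(S)}$ and
$|S|^{1/p_+(S)}$, and likewise for $\qq$,
\[
\|\chi_{S_\rho}\|_\pp\approx\rho^{3n\eta+\alpha},\qquad
\|\chi_{S_{\rho^2}}\|_\qq\approx\rho^{2n\eta}.
\]
Let $f(x)=\min\{1,\max\{0,2-|x|/\rho\}\}$. Then
$d^{1-\alpha}|\nabla f|\le2\rho^{-\alpha}\chi_{S_\rho}$ almost everywhere. For
large $k$ we also have $f_\Omega\le\frac12$, and $f=1$ on $S_{\rho^2}$. Hence
\[
\|d^{1-\alpha}\nabla f\|_\pp\le C\rho^{3n\eta},\qquad
\|f-f_\Omega\|_\qq\ge C^{-1}\rho^{2n\eta}.
\]
Letting $k\to\infty$ shows that~\eqref{eq:main} fails.
\end{proof}

\end{document}
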